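\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Newt}{Newt}

\title[Fermi varieties for generic potentials]{Irreducibility of Fermi varieties of periodic graph operators for generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every periodic graph operator with fixed edge weights, we determine the number of irreducible components of the Fermi variety for generic potentials. The weights need not be symmetric. The recent classification of operators with generically reducible Bloch variety is a special case. We also prove that on every connected periodic graph of dimension at least two, a generic potential with sufficiently long periods has an irreducible Fermi variety at every energy.

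The first result is reduced to two vertices, where it follows from the Hodge index theorem. The second is proved by degenerating the operator to an anisotropic square lattice.
\end{abstract}
\maketitle

\section{Introduction}
The Fermi variety of a periodic operator is the level set of its Bloch variety at a fixed energy. Its irreducibility is the hypothesis used in the study of embedded eigenvalues \cite{KV06,Liu22}; see \cite{Kuc16,SS25} for surveys. For the Laplacian on $\Z^d$, following earlier work in \cite{Bat92,GKT93}, Liu \cite{Liu22} proved that for every potential with pairwise coprime periods the Fermi variety is irreducible at all energies if $d\ge3$, and with at most one exception if $d=2$. Other families of graphs are treated in \cite{LS20,FLM24,FLG25}. On the other hand, the multilayer operators of \cite{Shi14,FLS21} have reducible Fermi varieties at all energies.

For arbitrary graphs, the known results concern Bloch varieties. Faust and Liu \cite{FL26} characterized their irreducibility when both the edge weights and the potential are generic, and mentioned Fermi varieties as a further problem. Li \cite{Li26} then fixed the (symmetric) weights and classified the operators whose dispersion polynomial is reducible for every potential. Here we fix the energy as well. This gives a stronger classification, from which the theorem of \cite{Li26} follows in a few lines.

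Let $R=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$. The Floquet matrix of a $\Z^d$-periodic graph operator with potential $V\in\C^N$ is $\diag(V)+A(z)$, where $A=(l_{ij})\in M_N(R)$ records the edge weights. We allow any such $A$, so magnetic and directed graphs are included. The dispersion polynomial and the Fermi variety are
\begin{gather*}
D(z,V,\lambda)=\det(\lambda I-\diag(V)-A(z)),\\
\mathcal F_{V,\lambda}=\{z\in(\C^*)^d\mid D(z,V,\lambda)=0\}.
\end{gather*}
The quotient graph has an arc $i\to j$ whenever $l_{ij}\ne0$. Since $D$ is a product over its strongly connected components, we always assume that it is strongly connected. The \emph{cycle products} of $A$ are the Laurent polynomials
\[
l_{i_1i_2}l_{i_2i_3}\cdots l_{i_ni_1},\qquad n\ge1 .
\]
Let $r(A)$ be the transcendence degree over $\C$ of the field they generate. Equivalently, $r(A)$ is the generic rank of the Jacobian matrix of the finitely many products along simple cycles and loops.

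Our first main result is the following.
\begin{thm}\label{main1}
Fix $\lambda\in\C$.
\begin{enumerate}
\item[I.] If $r(A)\ge2$, then $D(\cdot,V,\lambda)$ is irreducible in $R$ for generic $V$.
\item[II.] If $r(A)=1$, there is $h\in R$ such that $h-\theta$ is irreducible for all but finitely many $\theta\in\C$, and all cycle products lie in $\C[h]$, or in $\C[h^{\pm1}]$ if $h$ is a monomial. Let $m$ be the difference between the highest and lowest powers of $h$ in $D$, with $V$ regarded as a variable. For generic $V$, up to a unit, $D(\cdot,V,\lambda)$ is a product of $m$ distinct irreducible factors $h-\theta_1,\dots,h-\theta_m$.
\item[III.] If $r(A)=0$, then $D$ does not depend on $z$.
\end{enumerate}
For generic $V$, these conclusions hold at all but finitely many $\lambda$.
\end{thm}
Thus $\mathcal F_{V,\lambda}$ is generically irreducible if and only if $r(A)\ge2$ or $r(A)=m=1$. The mechanism in II, a single composite Floquet variable, is the one found for stacked graphene in \cite{FLS21}. The theorem says that no other mechanism survives a generic change of potential. Treating $\lambda$ as one more Floquet variable gives the result for Bloch varieties.

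\begin{cor}\label{Bloch}
Let $N\ge2$. If $A=\phi I+Q^{-1}HQ$ with $\phi\in R$, $H$ constant and $Q$ a diagonal matrix of monomials, then $D$ splits into linear factors in $R[\lambda]$ for every $V$. Otherwise $D$ is irreducible in $R[\lambda]$ for generic $V$.
\end{cor}
For symmetric weights this is \cite[Theorem 1.1]{Li26}.

Theorem \ref{main1} leaves exceptional operators and exceptional energies. Our second main result removes both when the potential has a smaller period lattice.

\begin{thm}\label{main2}
Let $\Gamma$ be a connected undirected $\Z^d$-periodic graph with $d\ge2$, with arbitrary nonzero periodic weights on its oriented edges. Let $\Lambda\subset\Z^d$ be a sublattice of finite index, and let $D$ be the dispersion polynomial with respect to $\Lambda$.
\begin{enumerate}
\item If $[\Z^d:\Lambda]\ge3$, then for generic $\Lambda$-periodic $V$, $D(\cdot,V,\lambda)$ is irreducible for all but finitely many $\lambda$.
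\item There is $\rho$, depending only on $\Gamma$, with the following property. If every nonzero vector of $\Lambda$ has length at least $\rho$, then for generic $\Lambda$-periodic $V$, $D(\cdot,V,\lambda)$ is irreducible for \emph{every} $\lambda\in\C$.
\end{enumerate}
\end{thm}
Part (1) is false for index $2$, and in (2) a large index is not enough (Examples \ref{ex1} and \ref{ex2}). Genericity is needed for every $\Lambda$, as the symmetric bilayers of \cite{Shi14} show. For self-adjoint weights and almost every real potential, (2) supplies at all energies the irreducibility assumed in the theorem of Kuchment and Vainberg \cite{KV06} on compact support of embedded eigenfunctions. We do not classify the operators with short periods that have exceptional energies.

We outline the proofs. For Theorem \ref{main1} we freeze all but two well chosen potential values. Each $z$ then defines a curve of bidegree $(1,1)$ in the plane of these two values. If the generic Fermi variety were reducible, a two-parameter family of such curves would lift to a nontrivial cover of $\PP^1\times\PP^1$, and intersection theory forbids this.

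For Theorem \ref{main2}(2) we exclude factorizations along a hypersurface of potentials. By tuning finite clusters of vertices to resonance, we degenerate the operator to a square lattice whose Fermi curves are all irreducible. One factor then tends to a monomial, and a connectedness argument shows that both do, which is impossible. The deletion of vertices by large potentials and the reduction to two vertices are ideas of \cite{Li26}, and the use of projective spaces of factors comes from \cite{FL26}.

Section \ref{bas} fixes the setting. Section \ref{sim} treats two vertices and the square lattice, and Section \ref{pre} contains three algebraic lemmas. Theorem \ref{main1} is proved in Section \ref{red} and Theorem \ref{main2}(1) in Section \ref{sub}. Sections \ref{deg} and \ref{all} prove Theorem \ref{main2}(2).

\section{Basics}\label{bas}
\subsection{Periodic graphs and Floquet matrices}
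A $\Z^d$-periodic graph $\Gamma$ is a locally finite simple graph with a free $\Z^d$-action having finitely many vertex orbits. Given periodic weights $E(x,y)$ on oriented edges, the operator is
\[
(\mathcal L_Vf)(x)=V(x)f(x)+\sum_{y\sim x}E(x,y)f(y).
\]
For a fundamental domain $\{u_1,\dots,u_N\}$ we have
\[
l_{ij}(z)=\sum_{a}E(u_i,u_j+a)z^a .
\]
Another fundamental domain conjugates $A$ by a diagonal matrix of monomials, which changes neither $D$ nor the cycle products. For a sublattice $\Lambda$ we regard $\Gamma$ as $\Lambda$-periodic and replace $R$ by $\C[z^a\mid a\in\Lambda]$.

We work with
\[
P(z,v)=\det(\diag(v)+A(z)),
\]
so that $D=(-1)^NP(z,V-\lambda\mathbf 1)$ with $\mathbf 1=(1,\dots,1)$. For a vertex set $S$, let $P_S$ be the same determinant for the principal submatrix $A_S$. The coefficients of $P$ in $v$ are the principal minors of $A$, and $v_1\cdots v_N$ has coefficient $1$. Since $P$ is affine in each $v_x$, we may homogenize and let $v_x$ range over $\PP^1$. Then $P$ is defined up to a scalar, and setting $v_x=\infty$ deletes the vertex $x$.

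\subsection{Generic irreducibility}
``Generic'' means on a nonempty Zariski open set. The units of $R$ are the monomials $cz^a$ with $c\ne0$, and an irreducible element is neither zero nor a unit. The Newton polytope satisfies $\Newt(fg)=\Newt(f)+\Newt(g)$. We use two standard facts; see \cite[\S\S4.6, 9.7]{EGA}.
\begin{enumerate}
\item[(F1)] In an algebraic family of Laurent polynomials over an irreducible variety $Y$, the irreducible members form a constructible set. It is dense if and only if the family is irreducible over $\overline{\C(Y)}$.
\item[(F2)] Let $\KK$ be algebraically closed of characteristic zero, and let $f\in\KK[z^{\pm},v]$ be irreducible and not a unit of $\KK(v)[z^\pm]$. Then $f$ is irreducible over $\overline{\KK(v)}$ if and only if $\KK(v)$ is algebraically closed in the function field of $\{f=0\}$.
\end{enumerate}

\section{Simple cases}\label{sim}
The first case is that of two vertices, with rational functions as entries. Let $\KK$ be algebraically closed of characteristic zero.

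\begin{thm}\label{two}
Let $a,b,c\in\KK(z)$ generate a field of transcendence degree at least $2$ over $\KK$, with $c\ne0$. In $\KK(z,y)$ put $x=-a+c/(y+b)$. Then $x,y$ are algebraically independent, and $\KK(x,y)$ is algebraically closed in $\KK(z,y)$.
\end{thm}
\begin{proof}
For generic $z$, the equation $(x+a(z))(y+b(z))=c(z)$ defines a smooth curve $Q_z\subset\PP^1\times\PP^1$ of bidegree $(1,1)$, which determines $(a,b,c)(z)$. These curves move, so $x,y$ are independent.

Let $k$ be the algebraic closure of $\KK(x,y)$ in $\KK(z,y)$, and let $n=[k:\KK(x,y)]$. Choose a smooth projective surface $\Sigma$ with function field $k$ on which $\pi=(x,y):\Sigma\to\PP^1\times\PP^1$ is a morphism. The fibre classes $H_1,H_2$ of $x,y$ satisfy $H_1^2=H_2^2=0$ and $H_1\cdot H_2=n$.

The inclusion of $k$ gives a dominant rational map $f:(\KK^*)^d\times\PP^1\dashrightarrow\Sigma$. Its indeterminacy locus has codimension at least $2$, so $f$ is a morphism on $U\times\PP^1$ for a dense open set $U$. Shrink $U$ so that $a,b,c$ are regular, $c$ has no zero, and all fibres of $(a,b,c)$ on $U$ have dimension at most $d-2$. The map $\pi\circ f$ sends $\{z\}\times\PP^1$ isomorphically onto $Q_z$. Hence the curves $C_z=f(\{z\}\times\PP^1)$ are smooth and rational. They have a common numerical class $C$, and $C\cdot H_1=C\cdot H_2=1$.

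A nonempty fibre of $f$ has dimension at least $d-1$ and projects injectively to $U$. So there are $z,z'$ such that $Q_z\ne Q_{z'}$ and $C_z$ meets $C_{z'}$. This gives $C^2\ge1$. For $H=H_1+H_2$, the Hodge index theorem \cite[V.1.9]{Har77} yields
\[
4=(C\cdot H)^2\ge C^2H^2=2nC^2,
\]
with equality only if $C$ and $H$ are numerically proportional. If $n>1$, it follows that $n=2$, $C^2=1$ and $H\equiv2C$. Let $\omega$ be the canonical class. Adjunction gives $\omega\cdot C=-3$, so $\omega\cdot H=-6$. But general fibres of $x$ and $y$ are smooth, and they are connected because $C_z$ is a section of both maps. Adjunction then gives $\omega\cdot H_i\ge-2$ for $i=1,2$, a contradiction. Hence $n=1$.
\end{proof}

The second case is the square lattice $\Z^2$ with period lattice $5\Z\oplus6\Z$ and nonzero weights. Denote its polynomial by $P^\square(z,w)$, $w\in\C^{30}$. Let $\mu$ be the product of the weights of all horizontal oriented edges of the quotient, divided by the same product for the vertical ones. The next lemma is an instance of the Newton polytope method used in \cite{FLG25}.

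\begin{lem}\label{square}
For every $w$, the Newton polygon of $P^\square(\cdot,w)$ is the rhombus with vertices $(\pm6,0)$, $(0,\pm5)$. The product of the coefficients at $(\pm6,0)$, divided by the product of those at $(0,\pm5)$, equals $\mu$. If $\mu\ne1$, then $P^\square(\cdot,w)$ is irreducible.
\end{lem}
\begin{proof}
A permutation contributing to $z^a$ moves each of the $30$ vertices by at most one step, with total displacement $(5a_1,6a_2)$. So $5|a_1|+6|a_2|\le30$. A vertex of the rhombus is attained only when all steps have the same direction, and opposite directions give the same sign. This proves the first two claims.

The sides $(6,\pm5)$ are primitive vectors. Hence the only nontrivial decomposition of the rhombus into lattice polytopes is into these two segments. A factorization is therefore a product of two binomials. Both products of opposite coefficients then equal the product of the four coefficients of the binomials, so $\mu=1$.
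\end{proof}

\section{Preliminary lemmas}\label{pre}
The first two lemmas are essentially known; compare \cite[Lemma 5.1]{Li26} and \cite{LSt09}. We give short proofs using $\GG=(\diag(v)+A)^{-1}$ and the identities
\[
\partial_{v_i}\log P=\GG_{ii},\qquad \partial_{v_k}\GG_{ij}=-\GG_{ik}\GG_{kj}.
\]

\begin{lem}\label{irre}
All entries of $\GG$ are nonzero, and $P$ is irreducible in $\C(z)[v]$ and in $R[v]$.
\end{lem}
\begin{proof}
Expand $\GG_{ij}$ in the variables $v_x^{-1}$ as a sum over walks from $i$ to $j$. The terms of lowest degree come from shortest paths. A shortest path is determined by its vertex set, so these terms do not cancel.

Suppose that $P=fg$ with both factors involving $v$. Each variable occurs in only one factor. For $v_i$ in $f$ and $v_j$ in $g$ we get $0=\partial_{v_i}\partial_{v_j}\log P=-\GG_{ij}\GG_{ji}$, which is false. A factor in $R$ is a unit, because one coefficient of $P$ is $1$.
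\end{proof}

\begin{lem}\label{minors}
The field $\mathbb F$ generated over $\C$ by the principal minors of $A$ has transcendence degree $r(A)$.
\end{lem}
\begin{proof}
Principal minors are polynomials in cycle products, so it suffices to show that cycle products are algebraic over $\mathbb F$. Differentiating $\log P$ shows that $\mathbb F(v)$ contains $\GG_{ij}\GG_{ji}$ and $\GG_{ij}\GG_{jk}\GG_{ki}+\GG_{ik}\GG_{kj}\GG_{ji}$. It thus contains the sum and the product of the two triple products, so each is algebraic over $\mathbb F(v)$. Put $g=\diag(\GG_{11},\dots,\GG_{1N})$. The entries
\[
(g\GG g^{-1})_{ij}=\frac{\GG_{1i}\GG_{ij}\GG_{j1}}{\GG_{1j}\GG_{j1}}
\]
are algebraic over $\mathbb F(v)$. Inverting, so are the entries of $gAg^{-1}$, and hence the cycle products of $A$. These do not involve $v$, so they are algebraic over $\mathbb F$.
\end{proof}

\begin{lem}\label{luroth}
Let $k\supset\C$ be a subfield of transcendence degree $1$ that is algebraically closed in $\C(z)$ and contains a nonconstant $f\in R$. Then $k=\C(h)$ with $h\in R$, and either $k\cap R=\C[h]$, or $h$ is a monomial and $k\cap R=\C[h^{\pm1}]$. Moreover, $h-\theta$ is irreducible for all but finitely many $\theta$.
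\end{lem}
\begin{proof}
By Gordan's extension of L\"uroth's theorem \cite[Chapter 1]{Sch00}, $k=\C(h)$ for some $h$. We may assume that $f$, as a rational function of $h$, has a pole at $\infty$. Write $h=p/q$ with $p,q\in R$ coprime. The elements $q$ and $p-\theta q$, $\theta\in\C$, are pairwise coprime. So $f\in R$ forces $q$ to be a unit, and $h\in R$.

In the same way, if an element of $k\cap R$ has a pole at $h=\theta$, then $h-\theta$ is a unit. This happens for at most one $\theta$, and in that case we replace $h$ by $h-\theta$. The last claim follows from (F2) and (F1).
\end{proof}

\section{Reduction to two vertices}\label{red}
\begin{proof}[\bf Proof of Theorem \ref{main1}]
It suffices to treat $P(\cdot,v)$ for generic $v$. Indeed, if $V$ lies in a Zariski open set, so does $V-\lambda\mathbf1$ for all but finitely many $\lambda$. Part III is immediate.

For II, apply Lemma \ref{luroth} to the algebraic closure in $\C(z)$ of the field of cycle products. Then $P=h^{e}p(h,v)$, where $e\le0$ and $p(t,v)$ is a polynomial of degree $m$ in $t$, not divisible by $t$. We have $m\ge1$ by Lemma \ref{minors}, and $p$ is irreducible by Lemma \ref{irre}. As $p$ involves $v$, its $m$ roots over $\C(v)$ are distinct and nonconstant. For generic $v$ they are therefore distinct and avoid the finitely many $\theta$ for which $h-\theta$ is not irreducible. This proves II.

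Now let $r(A)\ge2$, so that $N\ge2$. Put $P'=\partial_{v_1}P$ and $g=P/P'-v_1$. For $j\ne1$, let $S$ be the complement of $\{1,j\}$ and let $\KK_j=\overline{\C(v_x\mid x\in S)}$. The Schur complement formula gives
\[
P=P_S\cdot\bigl((v_1+a_j)(v_j+b_j)-c_j\bigr),\qquad g=a_j-\frac{c_j}{v_j+b_j},
\]
with $a_j,b_j,c_j\in\KK_j(z)$. Lemma \ref{irre} shows that $c_j\ne0$.

We claim that for some $j$, the functions $a_j,b_j,c_j$ have transcendence degree at least $2$ over $\KK_j$. Suppose not. Then for each $j$, their gradients in $z$ are multiples of one vector independent of $v_j$, and so is $\nabla_zg$. Thus the ratios of the components of $\nabla_zg$ do not depend on any $v_j$, and $\nabla_zg$ is a multiple of a vector in $\C(z)^d$. Hence $d-1$ linearly independent derivations $\delta$ of $\C(z)$ annihilate $g$. Each satisfies $P'\,\delta P=P\,\delta P'$, so $P$ divides $\delta P$ in $\C(z)[v]$ by Lemma \ref{irre}. Since $\deg_v\delta P<N$, we get $\delta P=0$. These derivations thus annihilate all principal minors, which contradicts Lemma \ref{minors}.

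Fix $j$ as in the claim. By Lemma \ref{irre} and Gauss's lemma, the four coefficients of $P$ in $v_1,v_j$ have no common factor in $\C(v_x\mid x\in S)[z^\pm]$, and hence none in $\KK_j[z^\pm]$. Since $c_j\ne0$, $P$ is irreducible in $\KK_j[z^\pm,v_1,v_j]$. Its function field is $\KK_j(z,v_j)$, with $v_1=-g$. By Theorem \ref{two} and (F2), $P$ is irreducible over $\overline{\C(v)}$. Now (F1) gives I.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Bloch}]
If $A=\phi I+Q^{-1}HQ$, then $D=\prod_j(\lambda-\phi-\theta_j)$, where the $\theta_j$ are the eigenvalues of $\diag(V)+H$.

In general, regard $A-\lambda I$ as a matrix over $R[\lambda^{\pm1}]$. Its field of cycle products contains $l_{11}-\lambda$, the differences $l_{ii}-l_{11}$, and the products along simple cycles of length at least $2$. If one of these differences or products is nonconstant, then $r(A-\lambda I)\ge2$. By Theorem \ref{main1}, $D$ is then irreducible in $R[\lambda^{\pm1}]$ for generic $V$. It is also irreducible in $R[\lambda]$, since $\lambda\nmid D$ for generic $V$.

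Otherwise they are all constant. Every arc lies on a simple cycle, so each nonzero $l_{ij}$ with $i\ne j$ is a monomial $c_{ij}z^{\alpha_{ij}}$, and the exponents add up to zero along every closed walk. Hence $\alpha_{ij}=\tau_j-\tau_i$ for some $\tau_i\in\Z^d$, and $A$ has the stated form with $\phi=l_{11}$ and $Q=\diag(z^{\tau_i})$.
\end{proof}

\section{Changing the period lattice}\label{sub}
\begin{proof}[\bf Proof of Theorem \ref{main2}(1)]
Let $A_\Lambda$ be the Floquet matrix for $\Lambda$. We assume $r(A_\Lambda)\le1$ and show that the index is at most $2$.

For $\chi\in\Z^d/\Lambda$, let $l_{ij}^\chi$ be the part of $l_{ij}$ with exponents in $\chi$. After conjugation by monomials, $A_\Lambda$ is indexed by pairs $(i,\chi)$ and has entries $l_{ij}^{\chi'-\chi}$. Let $k$ be the algebraic closure in $\C(z)$ of its field of cycle products. Every product
\[
f=l_{i_1i_2}^{\chi_1}\cdots l_{i_ni_1}^{\chi_n}
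\]
lies in $k$, because $f^{[\Z^d:\Lambda]}$ is a cycle product of $A_\Lambda$. For $a\ne0$, a path in $\Gamma$ from $u_1$ to $u_1+a$ gives such a product $f_a\ne0$. Its exponents lie in $a+\Lambda$, and $a\in\Newt(f_a)$. The reversed path gives $f_a'$ with $\Newt(f_a')=-\Newt(f_a)$. Since $d\ge2$, these polytopes do not all lie in one line through $0$. So Lemma \ref{luroth} applies and gives $k\cap R=\C[h]$.

The characters of $\Z^d/\Lambda$ act on $R$ by rescaling monomials. They fix the cycle products, so they act on $\C[h]$ by affine substitutions. A finite group of affine maps has a common fixed point. After adding a constant to $h$, we may therefore assume that $h$ is an eigenvector, that is, all its exponents lie in one coset $\chi_0$. Since every $f_a$ lies in $\C[h]$, the coset $\chi_0$ generates $\Z^d/\Lambda$.

Fix $a\ne0$ and a real linear form $\ell$, injective on $\Z^d$, with $\ell(a)>0$. Let $\alpha$ and $\beta$ be the exponents of $h$ at which $\ell$ is largest and smallest. The polytopes of $f_a$ and $f'_a$ show that $\ell(\alpha)>0>\ell(\beta)$. If $f_a,f_a'$ have degrees $p,q$ in $h$, their extreme exponents are thus $p\alpha,p\beta$ and $q\alpha,q\beta$. So $p\alpha=-q\beta$ and $p\beta=-q\alpha$, which gives $\alpha=-\beta$. Hence $2\chi_0=0$, and the index is at most $2$. Theorem \ref{main1} completes the proof.
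\end{proof}

\begin{ex}\label{ex1}
Let $\psi=z_1+z_1^{-1}+z_2+z_2^{-1}$ and $A=(\psi+\psi^2-4)$. This is a connected graph on $\Z^2$ with positive symmetric weights. For $\Lambda=\{a\mid a_1+a_2\text{ even}\}$ we have $P=(v_1-4+\psi^2)(v_2-4+\psi^2)-\psi^2$. This is quadratic in $\psi^2$, so it is reducible for every $v$.
\end{ex}

\begin{ex}\label{ex2}
Take the hexagonal lattice, with $l_{12}=1+z_1+z_2$ and $l_{21}(z)=l_{12}(z^{-1})$, and let $\Lambda=\Z\oplus p\Z$. At $z_1=-1$ the Floquet matrix splits into $2\times2$ blocks whose eigenvalues do not depend on $z_2$. At these energies $1+z_1$ divides $D$. It is a proper factor, since both $z_2^p$ and $z_2^{-p}$ occur in $D$. So for every $p$, every potential has exceptional energies.
\end{ex}

\section{Degeneration to the square lattice}\label{deg}
From now on $\Gamma$ is as in Theorem \ref{main2}, and $A$, $P$, $N$, $R$ refer to $\Lambda$.

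\subsection{Grids}
By Hermite's reduction theory, $\Lambda$ has a basis with $\prod|b_m|\le C_d[\Z^d:\Lambda]$. The linear map $\Theta$ sending $b_m$ to $|b_m|\mathbf e_m$, and its inverse, then have norms bounded in terms of $d$. Place the vertex $u_i+a$ at $\Theta(a)\in\mathbb R^d$, where the $u_i$ form a fixed fundamental domain for $\Z^d$. We measure distances in the supremum norm.

There is $\kappa$, depending only on $\Gamma$, with three properties. Edges have length at most $\kappa$. Every point is within $\kappa$ of a vertex. Any two vertices are joined by a path that stays within $\kappa$ of the segment between them. For the last one, follow the segment by unit steps in $\Z^d$ and replace each step by a translate of a fixed path. We take $\rho=10^4\kappa$.

A \emph{grid} is a $\Lambda$-periodic family of hyperplanes, called walls, orthogonal to the axes. There are $5$ walls per period orthogonal to $\mathbf e_1$, $6$ orthogonal to $\mathbf e_2$, and one in each other direction. Parallel walls are at least $30\kappa$ apart. The walls cut $\mathbb R^d$ into cells. By a \emph{face} we mean a common face of two cells that is orthogonal to $\mathbf e_1$ or $\mathbf e_2$. Modulo $\Lambda$, cells and faces are the vertices and edges of the quotient of the square lattice in Lemma \ref{square}.

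\begin{lem}\label{grid}
For any grid, there are finite connected vertex sets $K_Q$, one for each cell, and vertices $x_\sigma$, one for each face, chosen $\Lambda$-equivariantly, such that:
\begin{enumerate}
\item the sets $K_Q$ are pairwise disjoint and nonadjacent;
\item the $x_\sigma$ are distinct, pairwise nonadjacent, and lie in no $K_Q$;
\item $x_\sigma$ is adjacent to $K_Q$ if and only if $\sigma$ is a face of $Q$;
\item $K_Q$ contains all vertices of $Q$ at distance at least $3\kappa$ from $\partial Q$.
\end{enumerate}
\end{lem}
\begin{proof}
We make all choices on representatives modulo $\Lambda$. Let $K_Q^0$ consist of the vertices in (4) together with paths joining them, as provided by the choice of $\kappa$. It stays at distance at least $2\kappa$ from $\partial Q$.

For a face $\sigma$ between $Q$ and $Q'$, there is a path $y_0,y_1,\dots$ from $K_Q^0$ to $K_{Q'}^0$ within $6\kappa$ of the centre of $\sigma$. Let $p$ be the first index such that $y_p$ is adjacent to $K^0_{Q'}$. Then $p\ge1$, and $y_p$ lies in neither $K_Q^0$ nor $K_{Q'}^0$. Add $y_1,\dots,y_{p-1}$ to $K_Q^0$ and put $x_\sigma=y_p$. The centre of $\sigma$ is at distance at least $15\kappa$ from the centres of other faces and from all cells other than $Q,Q'$. So the constructions for different faces do not interact, and (1)--(4) hold.
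\end{proof}

\subsection{The limit operator}
Choose a fundamental domain containing $30$ representatives $K_s$ of the sets $K_Q$, and let $K$ be their union. The matrices $A_{K_s}$ are constant. By Lemma \ref{irre}, the hypersurface $\{P_{K_s}=0\}$ is irreducible, and for each $i\in K_s$ it projects birationally onto $\C^{K_s\setminus\{i\}}$. Let $v^0\in\C^K$ restrict to a generic point of this hypersurface for each $s$.

Below, $P^\square$ is written in the variables $z^{b_1},z^{b_2}$. Since $b_1,b_2$ are part of a basis of $\Lambda$, irreducibility in these variables is the same as irreducibility in $R$.

\begin{lem}\label{limit}
There are nonzero numbers $\gamma_x$, $x\in K$, and for each $\mu\in\C^*$ there are weights on the square lattice with ratio $\mu$, such that the following holds. For every $w\in\C^{30}$ and $i\in K_s$, there are $v^{(n)}\in\C^N$ and $\varepsilon_n,c_n\in\C^*$ with $v^{(n)}=v^0$ on $K_s\setminus\{i\}$ and
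\begin{equation}\label{conv}
c_nP(z,v^{(n)}+\varepsilon_nt)\longrightarrow P^\square\Bigl(z,\,w+\sum_{s'}\sum_{x\in K_{s'}}\gamma_xt_x\mathbf e_{s'}\Bigr),\qquad t\in\C^K,
\end{equation}
coefficientwise as polynomials in $z^{\pm1}$ and $t$.
\end{lem}
\begin{proof}
Let $M_s=\diag(v^0|_{K_s})+A_{K_s}$. For $x\in K_s$, the polynomial $P_{K_s\setminus\{x\}}$ is not divisible by $P_{K_s}$, so it is nonzero at $v^0$. Hence $M_s$ has corank one, and $\adj M_s=\psi_s\varphi_s^T$, where $\psi_s,\varphi_s$ are right and left null vectors with $\gamma_x:=\varphi_s(x)\psi_s(x)\ne0$.

Suppose that $x_\sigma$ is adjacent to $K_s$ in the quotient. It meets only one translate of $K_s$, so
\[
P_{K_s\cup\{x_\sigma\}}=v_{x_\sigma}P_{K_s}-A_{x_\sigma K_s}\adj(\diag(v)+A_{K_s})A_{K_sx_\sigma}
\]
does not depend on $z$. It is irreducible by Lemma \ref{irre}, so its last term is not divisible by $P_{K_s}$ and is nonzero at $v^0$. Thus $A_{x_\sigma K_s}\psi_s$ and $\varphi_s^TA_{K_sx_\sigma}$ are nonzero monomials with opposite exponents.

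Give $K$ the potential $v^0+\varepsilon t$, give $x_\sigma$ the potential $(\varepsilon\tau_\sigma)^{-1}$ with $\tau_\sigma\in\C^*$, and delete all other vertices. Eliminating the $x_\sigma$ by the Schur complement, we obtain a nonzero scalar, independent of $z$ and $t$, times $\det(M+\varepsilon W)$, where
\[
M=\bigoplus_sM_s,\qquad W=\diag(t)-\sum_\sigma\tau_\sigma A_{Kx_\sigma}A_{x_\sigma K}.
\]
As $M$ has corank $30$, there is a constant $c\ne0$ such that
\[
\det(M+\varepsilon W)=c\,\varepsilon^{30}\det\bigl(\varphi_s^TW\psi_{s'}\bigr)_{s,s'}+O(\varepsilon^{31}).
\]
The diagonal entries of this $30\times30$ matrix are $\sum_{x\in K_s}\gamma_xt_x$ plus constants. If $s,s'$ share a face $\sigma$, the entry $(s,s')$ is a nonzero multiple of $\tau_\sigma z^b$, where $K_{s'}+b$ is the translate neighbouring $K_s$. All other entries vanish.

This is the Floquet matrix of a weighted square lattice. Its ratio $\mu$ is a nonzero constant times $\prod_\sigma\tau_\sigma^{\pm2}$, so it can be prescribed. Shifting $t$ at one vertex of each $K_{s'}$, namely at $i$ for $s'=s$, produces any $w$. Finally, let $\varepsilon_n\to0$, and replace deletion by potentials that tend to $\infty$ sufficiently fast.
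\end{proof}

\begin{lem}\label{plane}
Let $\mu\ne1$, let $w$ be generic, and let $s\ne s'$. For $(\xi,\eta)\in\PP^1\times\PP^1$ put $\widehat P(\xi,\eta)=P^\square(\cdot,w+\xi\mathbf e_s+\eta\mathbf e_{s'})$. Then $\widehat P(\xi,\eta)$ always has at least two terms, and it is irreducible outside a finite set of points $(\xi,\eta)$.
\end{lem}
\begin{proof}
Lemma \ref{square} covers finite $\xi,\eta$. By symmetry it remains to consider $\xi=\infty$, where $s$ is deleted. The remaining graph is connected and contains a full row and a full column, so it has $r=2$. By Theorem \ref{main1}, for generic $w$ the polynomial $\widehat P(\infty,\eta)$ is irreducible for all but finitely many $\eta$.

The set of $w$ for which $\widehat P(\infty,\eta)$ has at most one term for some $\eta\in\PP^1$ is Zariski closed, because $\PP^1$ is complete. We show that it is proper. Choose a row or column $L$ through $s'$ that misses $s$. Choose a parallel one $L'$ that misses $s$ and is neither equal nor adjacent to $L$. As the potentials outside $L\cup L'$ tend to $\infty$, the normalized pencil $\widehat P(\infty,\cdot)$ tends to $P^\square_LP^\square_{L'}$. Here $P^\square_{L'}$ has at least two terms, and for generic potentials on $L$ no member of the pencil $P^\square_L$ is zero. So all members of the limit have at least two terms. By compactness, the same holds near the limit.
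\end{proof}

\section{Absence of exceptional energies}\label{all}
\begin{thm}\label{codim}
If every nonzero vector of $\Lambda$ has length at least $\rho$, then the set of $v\in\C^N$ for which $P(\cdot,v)$ is not irreducible has codimension at least $2$.
\end{thm}
\begin{proof}
Suppose not. The set is constructible, so it contains a dense open subset of an irreducible hypersurface. Let $v_i$ be a variable occurring in the equation of this hypersurface, and let $u=(v_x)_{x\ne i}$. By (F1) there is $\beta\in\overline{\C(u)}$ such that $P|_{v_i=\beta}$ is not irreducible over $\overline{\C(u)}$.

Let $\Omega$ be the set of vertices, modulo $\Lambda$, within distance $100\kappa$ of $i$. Choose a grid whose walls are more than $103\kappa$ from $i$. Then $\Omega\subset K_s$ for some $s$.

\emph{Step 1: $P|_{v_i=\beta}$ has at least two terms.} Otherwise, for generic $u$, the pencil obtained by varying $v_i\in\PP^1$ has a member with at most one term. This is a closed condition, so it holds for all $u$ and passes to the limit \eqref{conv}. That contradicts Lemma \ref{plane}.

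Therefore $P|_{v_i=\beta}$ is a scalar multiple of $FG$, where $F,G\in\overline{\C(u)}[z^\pm]$ are not monomials and each has a coefficient equal to $1$. The derivations $\partial_{v_x}$, $x\ne i$, extend uniquely to $\overline{\C(u)}$. We say that $F$ depends on $v_x$ if $\partial_{v_x}F\ne0$.

\emph{Step 2: each of $F,G$ depends on some $v_x$ with $x\notin\Omega$.} Suppose that $G$ does not. Then its coefficients are algebraic over the field generated by the $v_x$ with $x\in K_s\setminus\{i\}$. Fix these variables at the generic values $v^0$. The conjugates of $G$ specialize to a finite set $\mathcal N\subset R$ of polynomials with at least two terms. For generic values of the variables outside $K_s$, some element of $\mathcal N$ divides some member of the pencil in $v_i\in\PP^1$. This condition is again closed, so it holds for all values and passes to the limit \eqref{conv}. Hence, for all $\mu$ and $w$, some $G_0\in\mathcal N$ divides $P^\square(\cdot,w+\xi\mathbf e_s)$ for some $\xi\in\PP^1$.

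If $\xi$ is finite and $\mu\ne1$, Lemma \ref{square} shows that $G_0$ equals this polynomial up to a unit, and so determines $\mu$. Choose $\mu\ne1$ outside the finitely many values arising in this way. Then $\xi=\infty$ for every $w$. But $\partial_{w_s}P^\square$ has a coefficient $1$ as a polynomial in $w$, so for generic $w$ no element of $\mathcal N$ divides it. This is a contradiction. The same argument applies to $F$.

\emph{Step 3: a second grid.} Choose $j,k\notin\Omega$, possibly equal, such that $F$ depends on $v_j$ and $G$ depends on $v_k$. Each of $j,k$ differs from $i$ by more than $100\kappa$ in some coordinate, modulo the period. After permuting the basis of $\Lambda$, we may assume that these coordinates are among the first two.

In each of these two directions, place walls on both sides of $i$, at a distance between $20\kappa$ and $100\kappa$ from $i$ and more than $3\kappa$ from $j$ and $k$. Complete them to a grid whose walls are all more than $3\kappa$ from $i,j,k$. There is room for this because $|b_m|\ge10^4\kappa$. For this grid,
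\[
i\in K_s,\quad j\in K_{s'},\quad k\in K_{s''},\qquad s',s''\ne s .
\]
Take $\mu\ne1$, a generic $w$, and the sequences of Lemma \ref{limit}.

\emph{Step 4: the limiting factors.} Let $X\subset R$ be the finite-dimensional span of the monomials occurring in $F$ or $G$. Let
\[
Y\subset(\PP^1)^N\times\PP(X)\times\PP(X)
\]
be the irreducible projective variety with generic point $(v,[F],[G])$, $v_i=\beta$. We keep the letters $F,G$ for the last two coordinates. At every point of $Y$, the polynomials $FG$ and $P(\cdot,v)$ are linearly dependent.

The projection of $Y$ to $u$ is dominant and generically finite. So through every point above a generic $u$ there passes an irreducible projective curve in $Y$ on which $v_j$ and $[F]$ are nonconstant and all $v_x$ with $x\ne i,j$ are constant. There is a similar curve for $v_k$ and $[G]$.

Perturb $v^{(n)}$ slightly, preserving \eqref{conv}, so that its $u$-part is generic. Choose $y_n\in Y$ above this $u$-part, and let $C_n$ be the first of the two curves through $y_n$. In the coordinates
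\[
\xi=\gamma_i\,\frac{v_i-v_i^{(n)}}{\varepsilon_n},\qquad\eta=\gamma_j\,\frac{v_j-v_j^{(n)}}{\varepsilon_n},
\]
the curve $C_n$ is a compact connected subset of $\PP^1\times\PP^1\times\PP(X)\times\PP(X)$. Along a subsequence, $y_n$ converges to a point $(\xi_0,0,[F_0],[G_0])$, and $C_n$ converges in the Hausdorff metric to a compact connected set $C$ containing this point.

Each $C_n$ surjects onto the $\eta$-line. It also contains a point with $F(1,\dots,1)=0$, because $[F]$ is nonconstant on it and a projective curve meets every hyperplane. Both properties pass to $C$. In particular, $C$ is infinite, and $F$ is not a monomial at some point of $C$.

By \eqref{conv} and Lemma \ref{plane}, $FG$ is a nonzero multiple of $\widehat P(\xi,\eta)$ at every point of $C$. Let $C_F$ and $C_G$ be the closed subsets of $C$ on which $F$, respectively $G$, is a monomial. They are disjoint, since $\widehat P$ has at least two terms. Their union has finite complement, since $\widehat P$ is irreducible outside a finite set and a nonzero polynomial has only finitely many factorizations in $\PP(X)\times\PP(X)$. This complement is both open and closed in the infinite connected set $C$, so it is empty. By connectedness, $C=C_F$ or $C=C_G$, and the first case was excluded above. Hence $G_0$ is a monomial.

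The same argument, applied along a further subsequence to the curves for $v_k$ and $[G]$ through the same points $y_n$, shows that $F_0$ is a monomial. Then $P^\square(\cdot,w+\xi_0\mathbf e_s)$ is a monomial, contrary to Lemma \ref{plane}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}(2)]
Let $B$ be the Zariski closure of the set in Theorem \ref{codim}. The closure of $B+\C\mathbf1$ has dimension at most $N-1$. For $V$ outside it, $V-\lambda\mathbf1\notin B$ for every $\lambda\in\C$, so $D(\cdot,V,\lambda)$ is irreducible for every $\lambda$.
\end{proof}

\end{document}
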